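\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dif}{\mathrm d}
\newcommand{\Hs}{{\rm\bf (H$^\sigma_\alpha$)}}
\newcommand{\Hb}[1]{{\rm\bf (H$^b_{#1}$)}}
\newcommand{\HB}{{\rm\bf (B)}}

\title{\textbf{A short proof of the density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Menozzi, Pesce and Zhang proved Gaussian estimates, centred on a regularized flow, for the transition density of an elliptic diffusion with measurable drift of linear growth, for two of its derivatives in the backward variable and for one in the forward variable. We give an elementary and self-contained proof of their full theorem. A deterministic change of variables makes the drift bounded. All the estimates are then read off one convergent parametrix series, built directly on the rough coefficients. The proof uses no Malliavin calculus, stochastic control, approximating diffusions or compactness argument.
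\end{abstract}

{\small\textbf{MSC 2020:} Primary: 60H10, 35K10; Secondary: 35K08.}

\section{Introduction}

\subsection{Statement of the problem}

Let $W$ be a $d$-dimensional Brownian motion. This note concerns the transition density $p(s,x,t,y)$ of
\begin{equation}\label{SDE}
\dif X_t=b(t,X_t)\,\dif t+\sigma(t,X_t)\,\dif W_t,\qquad t\ge s,\quad X_s=x\in\R^d .
\end{equation}
The matrix $\sigma$ is bounded, uniformly elliptic and H\"older continuous in space. The drift $b$ may be discontinuous and may grow linearly. Both are only measurable in time.

For bounded H\"older coefficients, Levi's parametrix method compares $p$ and its derivatives with $g_\lambda(t-s,x-y)$, where
\[
g_\lambda(t,x):=t^{-d/2}\exp\big(-\lambda|x|^2/t\big),\qquad \lambda,t>0;
\]
see Friedman \cite{Fr}, and \cite{CHXZ,PP} for coefficients that are measurable in time. If the drift is unbounded, the centre of the Gaussian has to move with the flow of the drift. Delarue and Menozzi \cite{DM} obtained two-sided bounds of this kind for Lipschitz drifts. Menozzi, Pesce and Zhang \cite{MPZ} reached measurable drifts and estimated the derivatives. Their result is Theorem \ref{main} below. It has since been extended to kinetic equations \cite{CMPZ} and to distributional perturbations of the drift \cite{MP}.

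The proof in \cite{MPZ} first mollifies the coefficients and freezes them along the flow. The Gaussian exponent then deteriorates at each convolution, so the parametrix series is truncated and its remainder is estimated by stochastic control. The derivatives are bounded a priori by Malliavin calculus. These bounds are made uniform in the mollification with the help of an auxiliary diffusion, and further equicontinuity estimates justify the passage to the limit. Bitter and Konakov \cite{BK} sum the whole series for Lipschitz drifts, but they dominate it by an auxiliary density whose bounds again come from the control method.

Our proof replaces these steps by two observations.

First, the assumptions of \cite{MPZ} imply that $b$ differs by a \emph{bounded} function from its mollification $b_1$ at scale one, and that all spatial derivatives of $b_1$ are bounded. In coordinates that move with the flow of $b_1$, the diffusion therefore has bounded coefficients, with no loss of local regularity. The majorant of the parametrix series becomes an ordinary heat kernel, which convolution reproduces exactly.

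Second, one series then gives every estimate. If $Z$ is the frozen Gaussian, $H$ the parametrix kernel and $\Phi$ the sum of its convolution powers, the new density is
\[
q=Z+Z\otimes\Phi=Z+q\otimes H .
\]
Only two of the required derivatives lead to singular integrals: two derivatives in $x$ of the first expression, and one derivative in $y$ of the second. The kernels $\nabla_x^2Z$ and $\nabla_yH$ have the same size and, after time reversal, the same cancellation. A single lemma treats both.

The tools themselves are known. The removal of an unbounded drift by pulling back along a flow is due to Konakov and Markova \cite{KM}, who derived the transformed equation when $b$ is the sum of a $C^2$ field with bounded spatial derivatives and a bounded continuous field. A related reduction for SPDEs, through the It\^o--Wentzell formula, is used in \cite{PP}. The flow of $b_1$ is the one in the statement of \cite{MPZ}. Section \ref{bounded} follows Levi's method, and Lemma \ref{diff} is a form of the classical differentiation of volume potentials \cite[Chapter 1]{Fr}. We identify the law by applying It\^o's formula to the frozen kernel, in the manner of Bass and Perkins \cite{BP}, and the lower bound uses the usual chaining argument, as in \cite{FS}. Our contribution is to show that these tools, combined as above, prove the whole theorem.

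Section \ref{results} gives the statement. Section \ref{bounded} proves the estimates for bounded coefficients, without quoting any heat kernel or Schauder estimate. Section \ref{proof} carries out the change of variables. Appendix \ref{app} records the version of It\^o's formula that we use.

\subsection{Assumptions and Main Results}\label{results}

The coefficients are Borel functions on $\R_+\times\R^d$. As in \cite{MPZ}, we consider the following conditions, for all $t\ge0$ and $x,y\in\R^d$.
\begin{itemize}
\item[\Hs] For some $\alpha\in(0,1]$ and $\kappa_0\ge1$,
\[
\kappa_0^{-1}I\le\sigma\sigma^*(t,x)\le\kappa_0I,\qquad |\sigma(t,x)-\sigma(t,y)|\le\kappa_0|x-y|^\alpha .
\]
\item[\Hb{\beta}] For some $\beta\in[0,1]$ and $\kappa_1>0$,
\[
|b(t,0)|\le\kappa_1,\qquad |b(t,x)-b(t,y)|\le\kappa_1\big(|x-y|^\beta\vee|x-y|\big).
\]
\end{itemize}
Each \Hb{\beta} implies \Hb{0}, which requires no continuity. Under \Hs{} and \Hb{0}, equation \eqref{SDE} has for every $(s,x)$ a weak solution $X_{t,s}(x)$, unique in law, and these solutions form a Markov family \cite[Chapters 6, 7 and 10]{SV}. Like \cite{MPZ}, we take this classical fact for granted.

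Fix a smooth probability density $\rho$ supported in the unit ball, and let $b_1(t,\cdot):=b(t,\cdot)*\rho$. We have $|b(t,x)-b(t,y)|\le\kappa_1$ for $|x-y|\le1$, and $\int\nabla^k\rho=0$ for $k\ge1$. Hence
\begin{equation}\label{split}
|b-b_1|\le\kappa_1,\qquad |\nabla^kb_1|\le\kappa_1\|\nabla^k\rho\|_{L^1},\quad k\ge1 .
\end{equation}
The flow of $b_1$, denoted by $\theta^{(1)}$ in \cite{MPZ}, is thus well defined for all $s,t\ge0$ by
\[
\theta_{t,s}(x)=x+\int_s^tb_1(r,\theta_{r,s}(x))\,\dif r .
\]

\begin{lemma}[Regularity of the flow]\label{flow}
The maps $\theta_{t,s}$ are smooth diffeomorphisms with $\theta_{t,r}\circ\theta_{r,s}=\theta_{t,s}$. They and their spatial derivatives are continuous in $(s,t,x)$, and
\begin{equation}\label{flowbd}
|\nabla^k\theta_{t,s}(x)|\le C(k,T,\kappa_1,d),\qquad k\ge1,\quad |t-s|\le T .
\end{equation}
The inverse flow $\psi_t:=\theta_{0,t}=\theta_{t,0}^{-1}$ satisfies
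\begin{equation}\label{transport}
\psi_t(x)=x-\int_0^t\nabla\psi_r(x)\,b_1(r,x)\,\dif r .
\end{equation}
\end{lemma}

\begin{proof}
The first assertions are the usual smooth dependence of an ODE on its initial point. The derivative $\nabla^k\theta_{\cdot,s}(x)$ solves a linear equation with bounded matrix $\nabla b_1$, whose source is a polynomial in the derivatives of $b_1$ and in $\nabla\theta,\dots,\nabla^{k-1}\theta$. So \eqref{flowbd} follows from \eqref{split}, Gronwall's lemma and induction.

For fixed $x$, locally uniformly in $r$, we have $\theta_{r,r+h}(x)=x-\int_r^{r+h}b_1(u,x)\,\dif u+O(h^2)$. Since $\psi_{r+h}=\psi_r\circ\theta_{r,r+h}$, Taylor's formula gives
\[
\psi_{r+h}(x)-\psi_r(x)=-\nabla\psi_r(x)\int_r^{r+h}b_1(u,x)\,\dif u+O(h^2).
\]
Thus $r\mapsto\psi_r(x)$ is locally Lipschitz, with derivative $-\nabla\psi_r(x)b_1(r,x)$ almost everywhere.
\end{proof}

Let $\Theta:=(T,\alpha,\beta,\kappa_0,\kappa_1,d)$. We prove the following result, which is \cite[Theorem 1.2]{MPZ}.

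\begin{theorem}\label{main}
Assume \Hs{} and \Hb{0}, and let $T>0$. For $s\ge0$ and $0<t-s<T$, the law of $X_{t,s}(x)$ has a density $p(s,x,t,y)$, continuous in $(x,y)$. In each item below the derivatives exist, and the estimate holds for all such $s,t$ and all $x,y\in\R^d$, with constants $\lambda\in(0,1]$ and $C\ge1$ that depend only on $\Theta$, and also on $\kappa_2$ in (iv).
\begin{enumerate}
\item[(i)] (Two-sided bounds)
\[
C^{-1}g_{\lambda^{-1}}(t-s,\theta_{t,s}(x)-y)\le p(s,x,t,y)\le Cg_\lambda(t-s,\theta_{t,s}(x)-y).
\]
\item[(ii)] (Gradient in $x$)
\[
|\nabla_xp(s,x,t,y)|\le C(t-s)^{-1/2}g_\lambda(t-s,\theta_{t,s}(x)-y).
\]
\item[(iii)] (Hessian in $x$) If \Hb{\beta} holds with $\beta\in(0,1]$, then
\[
|\nabla_x^2p(s,x,t,y)|\le C(t-s)^{-1}g_\lambda(t-s,\theta_{t,s}(x)-y).
\]
\item[(iv)] (Gradient in $y$) If \Hb{\beta} holds with $\beta\in(0,1]$, and if for some $\kappa_2>0$
\begin{equation}\label{gradsigma}
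|\nabla\sigma(t,x)|\le\kappa_2,\qquad|\nabla\sigma(t,x)-\nabla\sigma(t,y)|\le\kappa_2|x-y|^\alpha ,
\end{equation}
then
\[
|\nabla_yp(s,x,t,y)|\le C(t-s)^{-1/2}g_\lambda(t-s,\theta_{t,s}(x)-y).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\vartheta_t=x+\int_s^t\tilde b(r,\vartheta_r)\,\dif r$, where $|\tilde b-b|\le\kappa_1$. By \eqref{split} and Gronwall's lemma, $|\vartheta_t-\theta_{t,s}(x)|\le C(t-s)$. After a change of constants, $\vartheta_t$ may therefore replace $\theta_{t,s}(x)$ in the theorem. This covers the integral curves of $b$, when they exist, and those of any mollification of $b$ at a scale at most one. In particular the constants can be chosen independently of $\rho$, and we do not track this dependence.
\end{remark}

\subsection{Notations}

For matrices we write $M:N=\sum_{i,j}M_{ij}N_{ij}$. The symbol $\nabla$ always denotes spatial differentiation. For a function $f$ on $[0,T]\times\R^d$ and $\gamma\in(0,1]$, we set
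\[
\|f\|_\gamma:=\|f\|_\infty+\sup_{t,\;x\ne y}\frac{|f(t,x)-f(t,y)|}{|x-y|^\gamma}.
\]
A \emph{kernel} is a Borel function $K(s,x,t,y)$ of $0\le s<t\le T$ and $x,y\in\R^d$. Omitted arguments are always $(s,x,t,y)$, and
\[
\tau:=t-s .
\]
The associated operator and the space-time convolution are
\[
K_{s,t}f(x):=\int K(s,x,t,y)f(y)\,\dif y,\qquad
K\otimes F:=\int_s^t\!\!\int K(s,x,r,z)F(r,z,t,y)\,\dif z\,\dif r .
\]
Spatial integrals are over $\R^d$.

\section{Heat kernel estimates for SDEs with bounded coefficients}\label{bounded}

Let $Y_{t,s}(x)$, $0\le s\le t\le T$, be a Markov family of weak solutions of
\begin{equation}\label{SDEY}
\dif Y_t=B(t,Y_t)\,\dif t+\Sigma(t,Y_t)\,\dif W_t,\qquad Y_s=x,
\end{equation}
with Borel coefficients. Put $A:=\Sigma\Sigma^*/2$. In this section we assume that, for some $\gamma\in(0,1]$ and $\Lambda\ge1$,
\begin{equation}\tag{\textbf{B}}
\Lambda^{-1}I\le A\le\Lambda I,\qquad \|A\|_\gamma\le\Lambda,\qquad\|B\|_\infty\le\Lambda .
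\end{equation}
All constants, including those implied by $\lesssim$, depend only on $(T,\gamma,\Lambda,d)$.

For a positive definite matrix $M$, let $\phi(M,w):=\det(4\pi M)^{-1/2}\exp(-\langle M^{-1}w,w\rangle/4)$. We use a single majorant throughout, the heat kernel
\[
G:=\phi(2\Lambda\tau I,x-y)=(8\pi\Lambda)^{-d/2}g_{1/(8\Lambda)}(\tau,x-y).
\]
It has integral one in each space variable, and
\begin{equation}\label{CK}
\int G(s,x,r,z)G(r,z,t,y)\,\dif z=G(s,x,t,y),\qquad s<r<t .
\end{equation}

\begin{theorem}[Bounded coefficients]\label{thmB}
Under \HB, $Y_{t,s}(x)$ has a density $q(s,x,t,y)$, continuous in $(x,y)$, and:
\begin{enumerate}
\item[(i)] $g_C(\tau,x-y)\lesssim q\lesssim G$ for some constant $C$;
\item[(ii)] $q$ is $C^1$ in $x$, and $|\nabla_xq|\lesssim\tau^{-1/2}G$;
\item[(iii)] if $\|B\|_\gamma\le\Lambda$, then $q$ is $C^2$ in $x$, and $|\nabla_x^2q|\lesssim\tau^{-1}G$;
\item[(iv)] if $\|B\|_\gamma\le\Lambda$ and $\|\nabla A\|_\gamma\le\Lambda$, then $q$ is $C^1$ in $y$, and $|\nabla_yq|\lesssim\tau^{-1/2}G$.
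\end{enumerate}
\end{theorem}

We say that a kernel $K$ has \emph{order} $\mu$ if $|K|\lesssim\tau^\mu G$. Since $\tau\le T$, it then has every smaller order. For $\mu,\nu>-1$, \eqref{CK} and Euler's Beta integral give
\begin{equation}\label{beta}
(\tau^\mu G)\otimes(\tau^\nu G)=\frac{\Gamma(\mu+1)\Gamma(\nu+1)}{\Gamma(\mu+\nu+2)}\,\tau^{\mu+\nu+1}G .
\end{equation}
So if $K$ and $F$ have orders $\mu,\nu>-1$, then $K\otimes F$ has order $\mu+\nu+1$, and $\otimes$ is associative on such kernels. If moreover $K$ is continuous in $x$ and $F$ is continuous in $y$, then $K\otimes F$ is continuous in $(x,y)$. This follows by dominated convergence, first in $z$ for fixed $r$, and then in $r$.

\subsection{The Duhamel representation for $q(s,x,t,y)$}

We freeze $A$ at the terminal point and discard the drift:
\[
\bar A(\xi):=\frac1\tau\int_s^tA(r,\xi)\,\dif r,\qquad
Z:=\phi\big(\tau\bar A(y),x-y\big)=\tau^{-d/2}\phi\Big(\bar A(y),\frac{x-y}{\sqrt\tau}\Big).
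\]

\begin{lemma}[Bounds on the frozen Gaussian]\label{gauss}
For $j\in\{0,1,2,3\}$ and $m\in[0,2]$,
\begin{gather}
|x-y|^m|\nabla_x^jZ|\lesssim\tau^{(m-j)/2}G,\label{Z1}\\
\Big|\int Z\,\dif y-1\Big|\lesssim\tau^{\gamma/2},\qquad\Big|\int\nabla_x^2Z\,\dif y\Big|\lesssim\tau^{\gamma/2-1}.\label{Z2}
\end{gather}
If $\|\nabla A\|_\gamma\le\Lambda$, then also
\begin{equation}\label{Z3}
|x-y|^m|\nabla_x^j\nabla_yZ|\lesssim\tau^{(m-j-1)/2}G .
\end{equation}
\end{lemma}

\begin{proof}
The matrices $\bar A(\xi)$ lie in the compact convex set $\{\Lambda^{-1}I\le M\le\Lambda I\}$. On this set, each derivative of $\phi$ in $(M,w)$ equals $\phi$ times a polynomial in $w$ with bounded coefficients. Even after multiplication by $|w|^m$, it is thus bounded by $C\exp(-|w|^2/(8\Lambda))$. This gives \eqref{Z1}. It also gives \eqref{Z3}, by the chain rule, because $\nabla\bar A$ is then bounded and $1\lesssim\tau^{-1/2}$.

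Let $Z_0:=\phi(\tau\bar A(x),x-y)$. This is a Gaussian density in $y$, so $\int Z_0\,\dif y=1$ and $\int\nabla_y^2Z_0\,\dif y=0$. Since $|\bar A(x)-\bar A(y)|\le\Lambda|x-y|^\gamma$, the mean value theorem in $M$ yields $|\nabla_x^jZ-\nabla_y^jZ_0|\lesssim\tau^{(\gamma-j)/2}G$ for $j=0,2$. Integration in $y$ proves \eqref{Z2}.
\end{proof}

The parametrix kernel is
\begin{equation}\label{H}
H:=\big(A(s,x)-A(s,y)\big):\nabla_x^2Z+B(s,x)\cdot\nabla_xZ .
\end{equation}
It is continuous in $y$, and has order $\gamma/2-1$ by \eqref{Z1}. By \eqref{beta} and induction,
\begin{equation}\label{Hn}
|H^{\otimes n}|\le\frac{C^n}{\Gamma(n\gamma/2)}\,\tau^{n\gamma/2-1}G,\qquad n\ge1 .
\end{equation}
The series $\Phi:=\sum_{n\ge1}H^{\otimes n}$ therefore converges absolutely to a kernel of order $\gamma/2-1$, and
\begin{equation}\label{Phi}
\Phi=H+H\otimes\Phi=H+\Phi\otimes H .
\end{equation}
The last expression shows, by dominated convergence as above, that $\Phi$ is continuous in $y$. We define
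\begin{equation}\label{q}
q:=Z+Z\otimes\Phi=Z+q\otimes H ,
\end{equation}
where the second equality follows from \eqref{Phi}. The kernel $q$ is continuous in $(x,y)$, and
\begin{equation}\label{upper}
|q-Z|\lesssim\tau^{\gamma/2}G,\qquad |q|\lesssim G .
\end{equation}

\begin{proposition}[Identification of the density]\label{ident}
The law of $Y_{t,s}(x)$ is $q(s,x,t,y)\,\dif y$.
\end{proposition}

\begin{proof}
Write $P_{s,t}f(x):=\E f(Y_{t,s}(x))$. Let $f$ be continuous with compact support, and put $u(r,z):=Z_{r,t}f(z)$ for $r<t$. The Fourier transform of $\phi(M,\cdot)$ is $e^{-\langle M\zeta,\zeta\rangle}$. Hence the locally Lipschitz function $r\mapsto Z(r,z,t,y)$ has derivative $-A(r,y):\nabla_z^2Z(r,z,t,y)$ almost everywhere, and so
\[
\partial_ru+A:\nabla^2u+B\cdot\nabla u=H_{r,t}f .
\]
For $t'<t$, \eqref{Z1} shows that $u,\nabla u,\nabla^2u,\partial_ru$ and $\nabla\partial_ru$ are bounded on $[s,t']\times\R^d$. It\^o's formula (Lemma \ref{ito}) gives
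\[
\E\,u(t',Y_{t',s}(x))=Z_{s,t}f(x)+\int_s^{t'}P_{s,r}H_{r,t}f(x)\,\dif r .
\]
As $t'\uparrow t$, we have $u(t',\cdot)\to f$ uniformly, by $Z\lesssim G$ and the first bound in \eqref{Z2}. Also $\|H_{r,t}f\|_\infty\lesssim(t-r)^{\gamma/2-1}\|f\|_\infty$. Therefore
\begin{equation}\label{duhamel}
P_{s,t}f=Z_{s,t}f+\int_s^tP_{s,r}H_{r,t}f\,\dif r .
\end{equation}
At each $x$, both sides are integrals of $f$ against finite signed measures. So \eqref{duhamel} holds for all bounded Borel $f$, and we may iterate it:
\[
P_{s,t}f=Z_{s,t}f+\sum_{k=1}^{n-1}(Z\otimes H^{\otimes k})_{s,t}f+\int_s^tP_{s,r}(H^{\otimes n})_{r,t}f\,\dif r .
\]
By \eqref{Hn}, the last term is bounded by $\|f\|_\infty C^nT^{n\gamma/2}/\Gamma(n\gamma/2+1)$, which tends to zero. Hence $P_{s,t}f=q_{s,t}f$.
\end{proof}

\subsection{Two-sided estimates for the heat kernel}

\begin{proof}[Proof of Theorem \ref{thmB} (i)]
The upper bound is in \eqref{upper}. By Proposition \ref{ident}, the Markov property and continuity in $y$, the kernel $q$ is nonnegative and satisfies the Chapman--Kolmogorov equation at every point. The formula for $Z$ and the first bound in \eqref{upper} provide $c,\delta>0$ such that
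\begin{equation}\label{diag}
q\ge c\,\tau^{-d/2}\qquad\text{if }\tau\le\delta\text{ and }|x-y|\le3\sqrt\tau .
\end{equation}
For general $(s,x,t,y)$, set
\[
n:=\big\lceil T/\delta+|x-y|^2/\tau\big\rceil,\qquad h:=\tau/n,\qquad x_k:=x+\tfrac kn(y-x).
\]
Then $h\le\delta$ and $|x_{k+1}-x_k|\le\sqrt h$. Apply the Chapman--Kolmogorov equation at the times $s+kh$, $0<k<n$, and restrict the $k$-th variable to the ball of centre $x_k$ and radius $\sqrt h$. Each of the $n$ factors satisfies \eqref{diag}. With $\omega_d$ the volume of the unit ball, we obtain
\[
q\ge(ch^{-d/2})^n(\omega_dh^{d/2})^{n-1}\ge\omega_d^{-1}\tau^{-d/2}(c\,\omega_d)^n .
\]
Since $n\le1+T/\delta+|x-y|^2/\tau$, this is the lower bound.
\end{proof}

\subsection{Estimates for the derivatives of the heat kernel}

\subsubsection{First order derivative in the backward variable}

\begin{proof}[Proof of Theorem \ref{thmB} (ii)]
For $s<r<t$, the function $x\mapsto\int Z(s,x,r,z)\Phi(r,z,t,y)\,\dif z$ is $C^1$. By \eqref{Z1} and \eqref{CK}, its gradient is bounded by $C(r-s)^{-1/2}(t-r)^{\gamma/2-1}G$. As $G\lesssim\tau^{-d/2}$, we may differentiate under the integral in $r$. Thus $\nabla_xq=\nabla_xZ+\nabla_xZ\otimes\Phi$, which has order $-1/2$.
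\end{proof}

\subsubsection{Differentiation of a singular convolution}

The two remaining derivatives produce a time singularity that is not integrable. A small amount of H\"older continuity compensates for it. Fix $\eta:=\gamma/2$. We call a kernel $K$ \emph{$x$-regular of order $\mu$} if it has order $\mu$ and
\begin{equation}\label{reg}
|K(s,x,t,y)-K(s,x',t,y)|\lesssim\Big(\frac{|x-x'|}{\sqrt\tau}\Big)^{\eta}\tau^\mu\big(G(s,x,t,y)+G(s,x',t,y)\big).
\end{equation}
For a kernel of order $\mu$, \eqref{reg} is automatic when $|x-x'|>\sqrt\tau$. When $|x-x'|\le\sqrt\tau$, we shall use that
\begin{equation}\label{segment}
G(s,z,t,y)\lesssim G(s,x,t,y)+G(s,x',t,y)\qquad\text{for all }z\in[x,x'].
\end{equation}
Indeed, for $z=(1-a)x+ax'$ with $a\in[0,1]$,
\[
|z-y|^2=(1-a)|x-y|^2+a|x'-y|^2-a(1-a)|x-x'|^2\ge\min\big(|x-y|^2,|x'-y|^2\big)-\tau/4 .
\]

\begin{lemma}[Criteria for regularity]\label{crit}
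\leavevmode
\begin{enumerate}
\item[(a)] If $K$ has order $\mu$ and $\nabla_xK$ has order $\mu-1/2$, then $K$ is $x$-regular of order $\mu$.
\item[(b)] If $K$ is $x$-regular of order $\mu>\eta/2-1$ and $F$ has order $\nu>-1$, then $K\otimes F$ is $x$-regular of order $\mu+\nu+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the mean value theorem and \eqref{segment}. For (b), insert \eqref{reg} in the convolution and apply \eqref{beta} with the exponents $\mu-\eta/2$ and $\nu$.
\end{proof}

\begin{lemma}[Differentiation lemma]\label{diff}
Let $K$ have order $-1/2$ and be $C^1$ in $x$, with
\begin{equation}\label{sing}
|x-y|^m|\nabla_xK|\lesssim\tau^{m/2-1}G\quad\text{for }m\in\{0,\eta\},\qquad\Big|\int\nabla_xK\,\dif y\Big|\lesssim\tau^{\eta/2-1}.
\end{equation}
If $F$ is $x$-regular of order $\nu>-1$, then $K\otimes F$ is $C^1$ in $x$, and $\nabla_x(K\otimes F)$ has order $\nu$.
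\end{lemma}

\begin{proof}
Fix $s<r<t$. The function $F(r,\cdot,t,y)$ is integrable and $\nabla_xK(s,\cdot,r,\cdot)$ is bounded. So $\int K(s,x,r,z)F(r,z,t,y)\,\dif z$ is $C^1$ in $x$, with gradient
\[
I_r:=\int\nabla_xK(s,x,r,z)F(r,z,t,y)\,\dif z .
\]
If $r\ge(s+t)/2$, then \eqref{sing} and \eqref{CK} give
\begin{equation}\label{late}
|I_r|\lesssim\tau^{-1}(t-r)^\nu\,G .
\end{equation}
If $r<(s+t)/2$, we write
\[
I_r=\int\nabla_xK(s,x,r,z)\big[F(r,z,t,y)-F(r,x,t,y)\big]\dif z+F(r,x,t,y)\int\nabla_xK(s,x,r,z)\,\dif z .
\]
Here $\tau/2\le t-r\le\tau$, and in particular $G(r,x,t,y)\le2^{d/2}G(s,x,t,y)$. By \eqref{sing}, the regularity of $F$ and \eqref{CK},
\begin{align}
|I_r|&\lesssim(r-s)^{\eta/2-1}\Big(\tau^{\nu-\eta/2}\!\int G(s,x,r,z)\big[G(r,z,t,y)+G(r,x,t,y)\big]\dif z+\tau^\nu G(r,x,t,y)\Big)\notag\\
&\lesssim(r-s)^{\eta/2-1}\tau^{\nu-\eta/2}\,G .\label{early}
\end{align}
Since $G\lesssim\tau^{-d/2}$, \eqref{late} and \eqref{early} dominate $I_r$, uniformly in $x$, by an integrable function of $r$. Hence $K\otimes F$ is $C^1$ in $x$ with gradient $\int_s^tI_r\,\dif r$. The same two bounds give $\int_s^t|I_r|\,\dif r\lesssim\tau^\nu G$.
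\end{proof}

\begin{remark}[Time reversal]\label{reverse}
Set $K^\dagger(s,x,t,y):=K(T-t,y,T-s,x)$. Then $G^\dagger=G$ and $(F\otimes K)^\dagger=K^\dagger\otimes F^\dagger$. We call $K$ \emph{$y$-regular} if $K^\dagger$ is $x$-regular. Lemmas \ref{crit} and \ref{diff} concern arbitrary kernels, so they remain true when $x$ and $y$ exchange roles and $K\otimes F$ is replaced by $F\otimes K$.
\end{remark}

\subsubsection{Second order derivative in the backward variable}

\begin{proof}[Proof of Theorem \ref{thmB} (iii)]
We first check that $H$ is $x$-regular of order $\gamma/2-1$. Fix $s,t,y$, omit them from the notation, and let $\varepsilon:=|x-x'|/\sqrt\tau\le1$. Put
\[
D(z):=\big(A(s,x)-A(s,y)\big):\nabla^2Z(z)+B(s,x)\cdot\nabla Z(z),
\]
so that $D(x)=H(x)$. By \eqref{Z1} and the H\"older continuity of $A$ and $B$,
\[
|D(x')-H(x')|\lesssim|x-x'|^\gamma\tau^{-1}G(x')=\varepsilon^\gamma\tau^{\gamma/2-1}G(x').
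\]
For $z\in[x,x']$ we have $|A(s,x)-A(s,y)|\lesssim|z-y|^\gamma+\tau^{\gamma/2}$, so \eqref{Z1} gives $|\nabla D(z)|\lesssim\tau^{(\gamma-3)/2}G(z)$. By \eqref{segment},
\[
|D(x)-D(x')|\lesssim\varepsilon\,\tau^{\gamma/2-1}\big(G(x)+G(x')\big).
\]
As $\varepsilon\le\varepsilon^\gamma\le\varepsilon^\eta$, these two estimates prove \eqref{reg} for $H$.

By Lemma \ref{crit} (b), $\Phi=H+H\otimes\Phi$ is also $x$-regular of order $\gamma/2-1$. By \eqref{Z1} and \eqref{Z2}, Lemma \ref{diff} applies to $K=\partial_{x_i}Z$ and $F=\Phi$. Hence $\partial_{x_i}q=\partial_{x_i}Z+\partial_{x_i}Z\otimes\Phi$ is $C^1$ in $x$, and
\[
|\nabla_x^2q|\lesssim\big(\tau^{-1}+\tau^{\gamma/2-1}\big)G\lesssim\tau^{-1}G.\qedhere
\]
\end{proof}

\subsubsection{First order derivative in the forward variable}

\begin{proof}[Proof of Theorem \ref{thmB} (iv)]
We apply the time-reversed Lemma \ref{diff} to $q\otimes H$, with $K=H$ and $F=q$. Since $A$ is now Lipschitz, $H$ has order $-1/2$. Fix $k$ and write $Z':=\partial_{y_k}Z$. From \eqref{H},
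\[
\partial_{y_k}H=-\partial_kA(s,y):\nabla_x^2Z+\big(A(s,x)-A(s,y)\big):\nabla_x^2Z'+B(s,x)\cdot\nabla_xZ' .
\]
This is continuous in $y$, and \eqref{Z1} and \eqref{Z3} give
\begin{equation}\label{Hy1}
|x-y|^m|\nabla_yH|\lesssim\tau^{m/2-1}G,\qquad m\in\{0,\eta\}.
\end{equation}
As functions of $x$, both $Z$ and $Z'$ are in the Schwartz class. Their first derivatives therefore integrate to zero against constants, and their second derivatives against affine functions. Consequently
\begin{align*}
\int\partial_{y_k}H\,\dif x={}&\int\big[A(s,x)-A(s,y)-(x-y)\cdot\nabla A(s,y)\big]:\nabla_x^2Z'\,\dif x\\
&+\int\big[B(s,x)-B(s,y)\big]\cdot\nabla_xZ'\,\dif x .
\end{align*}
The two brackets are $O(|x-y|^{1+\gamma})$ and $O(|x-y|^\gamma)$. By \eqref{Z3},
\begin{equation}\label{Hy2}
\Big|\int\nabla_yH\,\dif x\Big|\lesssim\tau^{\gamma/2-1}\lesssim\tau^{\eta/2-1}.
\end{equation}
Estimates \eqref{Hy1} and \eqref{Hy2} are the time-reversed form of \eqref{sing}.

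It remains to see that $q$ is $y$-regular, for which we use the time-reversed Lemma \ref{crit}. By part (a), \eqref{Z3} and \eqref{Hy1}, the kernels $Z$ and $H$ are $y$-regular of orders $0$ and $-1/2$. Since $-1/2>\eta/2-1$, part (b) shows that $q=Z+q\otimes H$ is $y$-regular of order $0$.

Lemma \ref{diff} now shows that $q\otimes H$ is $C^1$ in $y$, with a gradient of order $0$. Together with \eqref{Z3}, this gives $|\nabla_yq|\lesssim(\tau^{-1/2}+1)G\lesssim\tau^{-1/2}G$.
\end{proof}

\section{Proof of Main Theorem}\label{proof}

The assumptions are invariant under a shift of time. It is thus enough to prove Theorem \ref{main} for $p(0,x,t,y)$ with $0<t\le T$. Constants now depend on $\Theta$, and on $\kappa_2$ when \eqref{gradsigma} is assumed.

\subsection{Removal of the unbounded part of the drift}

Recall that $\psi_t=\theta_{t,0}^{-1}$, and define
\[
Y_{t,s}(x):=\psi_t\big(X_{t,s}(\theta_{s,0}(x))\big),\qquad0\le s\le t\le T .
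\]
This is a Markov family, since the maps $\psi_t$ are deterministic diffeomorphisms.

\begin{lemma}[The equation in moving coordinates]\label{moving}
Under \Hs{} and \Hb{0}, $Y$ solves an equation \eqref{SDEY} that satisfies \HB{} with $\gamma=\alpha$. If \Hb{\beta} holds with $\beta>0$, then \HB{} and $\|B\|_\gamma\le\Lambda$ hold with $\gamma=\alpha\wedge\beta$. If \eqref{gradsigma} holds as well, then also $\|\nabla A\|_\gamma\le\Lambda$. The constant $\Lambda$ depends only on $\Theta$, and on $\kappa_2$ in the last case.
\end{lemma}

\begin{proof}
Apply It\^o's formula (Lemma \ref{ito}) to $\psi_t(X_t)$. By \eqref{transport}, the time derivative of $\psi$ cancels the part $b_1$ of the drift. We obtain \eqref{SDEY} with
\begin{align*}
\Sigma(t,\cdot)&=\big[\nabla\psi_t\,\sigma(t,\cdot)\big]\circ\theta_{t,0},\\
B(t,\cdot)&=\Big[\nabla\psi_t\,(b-b_1)(t,\cdot)+\frac12\sum_{i,j}(\sigma\sigma^*)_{ij}(t,\cdot)\,\partial_i\partial_j\psi_t\Big]\circ\theta_{t,0}.
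\end{align*}
By \eqref{flowbd}, $\nabla\psi_t$ and its inverse $(\nabla\theta_{t,0})\circ\psi_t$ are bounded, so $A=\Sigma\Sigma^*/2$ is bounded and uniformly elliptic. By \eqref{split} and \eqref{flowbd}, $B$ is bounded.

Bounds in $\|\cdot\|_\gamma$ are preserved, up to constants, by products, by composition with a Lipschitz map, and by lowering $\gamma$. The functions $\nabla\psi_t$, $\nabla^2\psi_t$ and $\nabla\theta_{t,0}$ are bounded and Lipschitz by \eqref{flowbd}. Hence $\|A\|_\alpha\le C$. Under \Hb{\beta} with $\beta>0$, the function $b-b_1$ is bounded, and it is $\beta$-H\"older at distances at most one. So $\|b-b_1\|_\beta\le C$, and $\|B\|_{\alpha\wedge\beta}\le C$. Under \eqref{gradsigma}, the product and chain rules give $\|\nabla A\|_\alpha\le C$ in the same way.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $q$ be the density of $Y$ given by Theorem \ref{thmB}. It does not depend on the choice of $\gamma$ and $\Lambda$, since a continuous density is unique. We have $X_{t,0}(x)=\theta_{t,0}(Y_{t,0}(x))$, so $X_{t,0}(x)$ has the density
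\begin{equation}\label{pq}
p(0,x,t,y)=J_t(y)\,q(0,x,t,\psi_t(y)),\qquad J_t:=|\det\nabla\psi_t| ,
\end{equation}
which is continuous in $(x,y)$. By \eqref{flowbd},
\begin{equation}\label{compare}
C^{-1}\le J_t\le C,\qquad|\nabla J_t|\le C,\qquad C^{-1}|\theta_{t,0}(x)-y|\le|x-\psi_t(y)|\le C|\theta_{t,0}(x)-y| .
\end{equation}
The variable $x$ is not transformed in \eqref{pq}. Thus (i), (ii) and (iii) follow at once from Lemma \ref{moving}, the corresponding items of Theorem \ref{thmB}, and \eqref{compare}. Under the assumptions of (iv),
\[
\nabla_yp(0,x,t,y)=J_t(y)\,\nabla\psi_t(y)^*\,(\nabla_yq)(0,x,t,\psi_t(y))+q(0,x,t,\psi_t(y))\,\nabla J_t(y).
\]
By Theorem \ref{thmB} (i) and (iv), this is bounded by $Ct^{-1/2}G(0,x,t,\psi_t(y))$, and \eqref{compare} gives (iv). \hfill$\square$

\appendix

\section{It\^o's formula with a measurable time derivative}\label{app}

The following routine variant was used in Proposition \ref{ident} and Lemma \ref{moving}.

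\begin{lemma}\label{ito}
Let $u,\nabla u,\nabla^2u$ be continuous on $[s,t]\times\R^d$. Suppose that $u(r,z)=u(s,z)+\int_s^rv(r',z)\,\dif r'$, where $v$ is Borel and differentiable in $z$, with $v$ and $\nabla v$ locally bounded. Then It\^o's formula holds for $u$ along any continuous semimartingale, with $v$ in place of $\partial_ru$.
\end{lemma}

\begin{proof}
Outside $[s,t]$, extend $u$ by its values at the endpoints and $v$ by zero. Let $u_n,v_n$ be their mollifications in time. The classical formula applies to $u_n$, and $\partial_ru_n=v_n$. The functions $u_n,\nabla u_n,\nabla^2u_n$ converge locally uniformly to $u,\nabla u,\nabla^2u$. By Lebesgue's differentiation theorem, for almost every $r$ we have $v_n(r,z)\to v(r,z)$ at all rational $z$, and hence at all $z$ by the bound on $\nabla v$. Stop the process when it leaves a ball, pass to the limit in $n$ by dominated convergence, and let the radius tend to infinity.
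\end{proof}

\end{document}
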